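\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\pp}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kk}{\mathfrak{k}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{A short construction of Calabi--Yau metrics of Calabi type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chen's existence theorem for complete Calabi--Yau metrics converging polynomially to the Calabi model. The background metric is given by one formula, so no iteration and no linear theory on the model space are needed. We also extend Chen's uniqueness theorem to all uniformly equivalent metrics with the same class and volume form.
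\end{abstract}

\maketitle

\section{Introduction}

Yau's theorem \cite{Yau} provides a Ricci-flat metric in each K\"ahler class of a compact K\"ahler manifold with trivial canonical bundle. Tian and Yau \cite{TY} carried the method over to the complement of a smooth anticanonical divisor in a Fano manifold. Their metric converges exponentially to the Calabi model space $(\Ca,I_\Ca,\omega_\Ca,\Omega_\Ca)$, which is recalled with its moment map $z$ in Section \ref{model}. Hein, Sun, Viaclovsky and Zhang \cite{HSVZ1,HSVZ2} proved this convergence and extended the construction to compactly supported K\"ahler classes. For the remaining classes, Chen \cite{Chen} introduced the following notion.

\begin{definition}\label{wac}
A complete K\"ahler manifold $(X,I,\omega)$ of dimension $n$ with a holomorphic volume form $\Omega$ is \emph{weak asymptotically Calabi with rate $\kappa$} if there are $\delta>0$ and a diffeomorphism $\Phi$ from the end $\{z>z_0\}$ of a Calabi model space onto the complement of a compact set in $X$ such that, for all $k\geqslant0$,
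\[
|\nabla^k(\Phi^*I-I_\Ca)|+|\nabla^k(\Phi^*\Omega-\Omega_\Ca)|=O(e^{-\delta z^{n/2}}),\qquad
|\nabla^k(\Phi^*\omega-\omega_\Ca)|=O(z^{-\kappa}).
\]
Norms and derivatives are those of $\omega_\Ca$.
\end{definition}

\begin{definition}
Throughout, $M$ is a compact connected K\"ahler manifold of dimension $n\geqslant3$, $D\in|-K_M|$ is smooth with ample normal bundle $N_D$, and $X=M\setminus D$. A class $\kk\in H^2(X,\RR)$ lies in $H^2_+(X)$ if $\int_Z\kk^p>0$ for every compact analytic set $Z\subset X$ of pure dimension $p>0$.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{Chen}.

\begin{theorem}[{\cite[Theorem 1.3]{Chen}}]\label{main}
Every class $\kk\in H^2_+(X)$ contains a Calabi--Yau metric $\omega$ that is weak asymptotically Calabi with rate $1$.
\end{theorem}

Like Chen, we use the general existence theorem of Tian--Yau and Hein. It requires a background metric whose Ricci potential decays faster than $r^{-2}\asymp z^{-n-1}$, where $r$ is the distance from a point. The obvious background gives only $z^{-1}$, and this gap is the difficulty. In \cite{Chen} it is closed by repeatedly solving the Poisson equation on $\Ca$, through separation of variables and uniform estimates for special functions. Further iterations and a decay estimate for the Monge--Amp\`ere equation then give the rate. Two observations replace these steps.

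\begin{enumerate}
\item The Calabi ansatz uses the multiples $z\omega_D$ of one Ricci-flat metric on $D$. We use the Ricci-flat metrics in the classes $[\beta|_D]+y[\omega_D]$, where $\beta$ represents $\kk$ and the radial function $y$ solves a polynomial equation. The Ricci potential is then $O(z^{-n-2})$ at once.
\item The local covers of $\Ca$ have bounded geometry at scale $\sqrt z$. Hence a solution $u$ of the Monge--Amp\`ere equation that is merely bounded, as supplied by the existence theorem, already has $i\pp\bp u=O(z^{-1})$.
\end{enumerate}

Uniqueness also has a short proof, under a weaker hypothesis than in \cite{Chen}. It is not used in the proof of Theorem \ref{main}.

\begin{theorem}\label{unique}
Let $\omega$ be the metric constructed for Theorem \ref{main}. If $\tilde\omega\in\kk$ is a K\"ahler form with $\tilde\omega^n=\omega^n$ and $\tilde\omega\leqslant C\omega$ for some constant $C$, then $\tilde\omega=\omega$. In particular, $\omega$ is the only Ricci-flat K\"ahler form $\tilde\omega\in\kk$ with $|\tilde\omega-\omega|_\omega\to0$ at infinity.
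\end{theorem}

This contains \cite[Theorem 1.5]{Chen} and answers the question in \cite[Section 8.2]{Chen}.

\subsection*{Outline of the paper}
Section \ref{model} describes the model space and states the existence theorem that we use. Section \ref{decay} constructs the background metric, and Section \ref{integral} fixes its one parameter. Theorem \ref{main} is proved in Section \ref{existence} and Theorem \ref{unique} in Section \ref{uniqueness}. Section \ref{discussion} shows that the rate is sharp.

We write $d^c=\frac i2(\bp-\pp)$, so that $dd^c=i\pp\bp$. Constants $C$ may change from line to line, and $\asymp$ means comparable up to such constants.

\subsection*{Related work}
Circle-invariant K\"ahler metrics are classically described by families of metrics on the quotient; see \cite[Section 2]{SZ}. Taking that family to be Ricci-flat is in the spirit of the semi-flat metrics of \cite{GW}.

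Apart from \cite{Chen}, the closest work is that of Song \cite{Song}, who proves existence when $n=3$ and $N_D$ is only nef and big. Ricci-flat metrics in varying classes on the divisor, and a polynomial relation between the radial variable and the moment map, both appear there. They are followed by a finite iteration in weighted spaces. Our point is that for ample $N_D$, in every dimension, no correction is needed either for existence or for the sharp rate. The proof of Lemma \ref{rep} combines the argument of \cite[Section 4.1]{Chen} with the use of the cone theorem in \cite[Section 3.1]{Song}. Our parameter $c$ plays the role of the scale of the Hermitian metric in \cite{HSVZ2}, and has counterparts in \cite{Chen,Song}.

\section{Calabi model space}\label{model}

\subsection{Calabi ansatz}
Let $\Omega$ be a meromorphic $n$-form on $M$ with divisor $-D$ and residue $\Omega_D$. The divisor $D$ is connected by Lemma \ref{rep} below. After scaling $\Omega$, Yau's theorem gives a Hermitian metric on $N_D$ whose curvature form $\omega_D\in2\pi c_1(N_D)$ is K\"ahler and satisfies $\omega_D^{n-1}=i^{(n-1)^2}\Omega_D\wedge\overline\Omega_D$. Put
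\[
\Ca=\{\xi\in N_D:0<|\xi|<1\},\qquad t=-\log|\xi|^2,\qquad z=t^{1/n},\qquad\theta=d^c_\Ca t .
\]
Then $\Ca=(0,\infty)_t\times Y$, where $Y$ is the unit circle bundle. The form $\theta$ is a connection form on $Y$, with fibre integral $2\pi$ and $d\theta=\omega_D$. We omit pullbacks from $D$ and write a dot for $\pp_t$. With $w$ a linear fibre coordinate, the model structure is
\[
\omega_\Ca=\tfrac n{n+1}\,dd^c_\Ca z^{n+1}=z\,\omega_D+\dot z\,dt\wedge\theta,\qquad \Omega_\Ca=\tfrac{dw}{w}\wedge\Omega_D .
\]
Its volume form and Riemannian metric are
\begin{gather}
\omega_\Ca^n=\omega_D^{n-1}\wedge dt\wedge\theta=i^{n^2}\Omega_\Ca\wedge\overline\Omega_\Ca,\label{vol}\\
g_\Ca=d\rho^2+z\,g_D+\tfrac2n z^{1-n}\theta^2,\qquad
\rho=\tfrac{\sqrt{2n}}{n+1}\,z^{\frac{n+1}2},\qquad d\rho^2=\tfrac1{2n}z^{1-n}dt^2.\label{metric}
\end{gather}

\subsection{Rescaled charts}
Cover $D$ by finitely many holomorphic charts $(x,w)$ of $M$ in which $D=\{w=0\}$. They induce coordinates on $N_D$, which we also call $(x,w)$. If $\zeta=-\log w$, then $t=2\operatorname{Re}\zeta+h(x)$ with $h$ smooth. Given $p\in\Ca$ with $t_p=t(p)$ large, substitute
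\begin{equation}\label{chart}
\zeta=\zeta_p+\sqrt{t_p}\,\eta
\end{equation}
and let $(x,\eta)$ range over a ball $B$ of fixed small radius about $(x_p,0)$. This defines a local biholomorphism $B\to\Ca$, which unwraps the short circle fibres. As $t_p\to\infty$ we have $t/t_p\to1$ and $t_p^{-1/2}\pp t\to d\eta$ in $C^\infty(B)$. Therefore
\begin{equation}\label{limit}
z_p^{-1}\omega_\Ca-\big(\omega_D+\tfrac in\,d\eta\wedge d\bar\eta\big)\longrightarrow0\quad\text{in }C^\infty(B),\text{ uniformly in }p.
\end{equation}

For a tensor $A$ on the end, write $A=O'(\lambda)$ if $|\nabla^kA|\leqslant C_k\lambda z^{-k/2}$ with respect to $g_\Ca$ for all $k\geqslant0$. Call $A$ \emph{negligible} if $A=O'(e^{-\delta t})$ for some $\delta>0$. By \eqref{limit}, a $q$-form $A$ is $O'(z^m)$ exactly when $z_p^{-m-q/2}A$ is bounded in $C^\infty(B)$ uniformly in $p$.

Let $\cS^m$ be the space of $t$-dependent forms $A$ on $D$ for which $z^{-m}A$ is smooth in $(x,1/z)$ up to $1/z=0$. The criterion above gives
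\begin{equation}\label{sizes}
dt,\ \theta=O'(z^{\frac{n-1}2}),\qquad A=O'(z^{m-\frac q2})\quad\text{for every $q$-form }A\in\cS^m.
\end{equation}
Since $\pp_t(1/z)=-\frac1nz^{-n-1}$, we also have
\begin{equation}\label{gain}
\pp_t\,\cS^m\subset\cS^{m-n},\qquad\pp_t\,\cS^0\subset\cS^{-n-1}.
\end{equation}

Fix a diffeomorphism $\Phi$ from a neighbourhood of the zero section of $N_D$ onto a neighbourhood of $D$ in $M$ that induces the identity on $D$ and on $N_D$. The normal exponential map is one choice. The next lemma is standard; compare \cite[Proposition 3.4]{HSVZ1}.

\begin{lemma}\label{close}
Let $I$ be the complex structure of $M$ and $\beta$ a smooth $2$-form on $M$. Then $\Phi^*I-I_\Ca$, $\Phi^*\Omega-\Omega_\Ca$ and $\Phi^*\beta-\beta|_D$ are negligible.
\end{lemma}

\begin{proof}
We have $\Phi^*x=x+R_1$ and $\Phi^*w=w+R_2$, where $R_j$ is smooth and $O(|w|^j)$. Thus $\Phi^*\zeta=\zeta-\log(1+R_2/w)$, and $R_2/w$ is a combination of $w$, $\bar w$ and $\bar w^2/w$ with smooth coefficients. So in the coordinates $(x,\zeta)$, the map $\Phi$ differs from the identity by $O(|w|)=O(e^{-t/2})$, together with all derivatives. In the same sense, the coefficients of $\Omega$ and $\beta$ differ from those of $\Omega_\Ca$ and $\beta|_D$ by $O(|w|)$, because $dw=-w\,d\zeta$. The substitution \eqref{chart} costs only powers of $t$.
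\end{proof}

From now on we identify the ends of $\Ca$ and $X$ by $\Phi$, and put $X_R=X\setminus\{t>R\}$. Applying \eqref{chart} to the coordinates of $M$ gives $I$-holomorphic charts $B\to X$. By the proof of the lemma, their transition maps to the charts of $\Ca$ tend to the identity in $C^\infty$. Hence \eqref{limit} and the criterion for $O'$ hold in these charts too.

\subsection{The existence theorem of Tian--Yau and Hein}
We use the following special case of \cite[Proposition 4.1]{Hein1} (also \cite[Proposition 3.1]{Hein2}), which sharpens \cite[Theorem 1.1]{TY}. The curvature bounds provide the quasi-atlas required there, by \cite[Proposition 1.2]{TY}.

\begin{theorem}\label{TYH}
Let $(X,\omega_0)$ be a complete noncompact K\"ahler manifold of dimension $n\geqslant2$, let $r$ be the distance from a point $o$, and let $f\in C^\infty(X)$. Assume that the curvature tensor, $f$, and each of their covariant derivatives are bounded. Assume that for some $\nu>0$, $\lambda>2$ and $C$, the following hold whenever $s'>s\geqslant C$ and $r(p)\geqslant C$:
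\begin{enumerate}
\item[(a)] $\Vol B(o,s)\leqslant Cs^\nu$ and $\Vol B(p,\frac12r(p))\geqslant C^{-1}r(p)^\nu$;
\item[(b)] $\Ric(p)\geqslant-Cr(p)^{-2}$ and $|f(p)|\leqslant Cr(p)^{-\lambda}$;
\item[(c)] the annulus $\{s<r<s'\}$ is connected.
\end{enumerate}
If $\int_X(e^f-1)\omega_0^n=0$, then $(\omega_0+dd^cu)^n=e^f\omega_0^n$ has a smooth solution with $u$ and $|dd^cu|_{\omega_0}$ bounded.
\end{theorem}

\section{Decay of the Ricci potential}\label{decay}

\subsection{A K\"ahler representative}

\begin{lemma}\label{rep}
We have $H^q(M,\cO_M)=0$ for $q>0$, and $D$ is connected. Every $\kk\in H^2_+(X)$ contains the restriction of a K\"ahler form $\beta$ on $M$.
\end{lemma}

\begin{proof}
Consider $0\to\cO((k-1)D)\to\cO(kD)\to N_D^k\to0$. For large $k$ we have $H^1(D,N_D^k)=0$, so $h^1(\cO(kD))$ is eventually nonincreasing, hence eventually constant. From then on all sections of $N_D^k$ extend to $M$, and $h^0(\cO(kD))$ grows like $k^n$. So $D$ is big, and the K\"ahler manifold $M$ is projective by Moishezon's theorem. As $N_D$ is ample, every irreducible curve $\Gamma\subset M$ satisfies
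\begin{equation}\label{curves}
D\cdot\Gamma\geqslant0,\quad\text{with equality only if }\Gamma\subset X.
\end{equation}
Thus $-K_M$ is nef and big, and Kawamata--Viehweg vanishing gives $H^q(M,\cO_M)=0$ for $q>0$. Since $n\geqslant3$, Serre duality gives $H^1(M,K_M)=H^2(M,K_M)=0$. The sequence $0\to K_M\to\cO_M\to\cO_D\to0$ now shows that $D$ is connected and $H^1(D,\cO_D)=0$. By the Gysin sequence $H^2(M,\RR)\to H^2(X,\RR)\to H^1(D,\RR)=0$, the class $\kk$ extends to some $\alpha\in H^2(M,\RR)$. This is a real divisor class because $H^2(M,\cO_M)=0$.

When $-K_M$ is nef and big, the closed cone of curves is spanned by finitely many irreducible curves $\Gamma_j$, by the cone theorem \cite[Theorem 3.7 and Proposition 2.61]{KM}. By \eqref{curves}, for each $j$ either $D\cdot\Gamma_j>0$, or $D\cdot\Gamma_j=0$ and $\alpha\cdot\Gamma_j=\kk\cdot\Gamma_j>0$. So $\alpha+s[D]$ is a K\"ahler class for large $s$, by Kleiman's criterion. It restricts to $\kk$.
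\end{proof}

\subsection{The ansatz}
Fix such a form $\beta$ and put $b=\beta|_D$. Define monic polynomials of degrees $n-1$ and $n$ by
\[
P(y)=\frac{\int_D(b+y\omega_D)^{n-1}}{\int_D\omega_D^{n-1}},\qquad Q(y)=n\int_0^yP(s)\,ds .
\]

\begin{lemma}\label{family}
There is a smooth function $\psi$ on $D\times(-\epsilon_0,\epsilon_0)$ such that, for $y>1/\epsilon_0$, the form $\omega_y=b+y\omega_D+d_Dd_D^c\psi(\cdot,1/y)$ satisfies $\omega_y^{n-1}=P(y)\,\omega_D^{n-1}$.
\end{lemma}

\begin{proof}
Let a subscript $0$ denote mean value zero. The polynomial map
\[
\RR\times C_0^{2,\frac12}(D)\to C_0^{0,\frac12}(D),\qquad
(\epsilon,v)\mapsto\frac{(\omega_D+\epsilon b+dd^cv)^{n-1}}{\omega_D^{n-1}}-\epsilon^{n-1}P(1/\epsilon),
\]
vanishes at $(0,0)$. Its $v$-derivative there is the Laplacian of $D$, which is invertible. By the implicit function theorem and elliptic regularity, it has zeros $v(x,\epsilon)$ that are smooth in both variables, with $v(\cdot,0)=0$. Take $\psi=v/\epsilon$.
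\end{proof}

Let $c\in\RR$ be a parameter. For large $t$ define $y=y(t)>0$ and the potential $\phi$ by
\begin{equation}\label{ansatz}
Q(y)=t+c,\qquad\Psi(x,t)=\psi(x,1/y(t)),\qquad\phi=\int y\,dt+\Psi .
\end{equation}

\begin{proposition}\label{key}
The form $\omega_\phi=b+dd^c_\Ca\phi$ satisfies
\[
\omega_\phi-\omega_\Ca=O'(z^{-1}),\qquad\omega_\phi^n/\omega_\Ca^n-1=O'(z^{-n-2}).
\]
\end{proposition}

\begin{proof}
The function $1/z=(Q(y)-c)^{-1/n}=y^{-1}+O(y^{-2})$ is analytic in $1/y$ near $0$. Inverting it shows that $1/y$ and $y-z$ are analytic in $1/z$. So $\Psi$, $y-z$ and $\omega_y-z\omega_D$ lie in $\cS^0$, and \eqref{gain} gives
\begin{equation}\label{orders}
\dot y-\dot z\in\cS^{-n-1},\qquad\dot\Psi\in\cS^{-n-1},\qquad\ddot\Psi\in\cS^{-2n-1}.
\end{equation}
Differentiating $d^c_\Ca\phi=(y+\dot\Psi)\theta+d_D^c\Psi$, we find
\begin{equation}\label{split}
\omega_\phi=\underbrace{\omega_y+\dot y\,dt\wedge\theta}_{\omega'}
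+\underbrace{dt\wedge d_D^c\dot\Psi+d_D\dot\Psi\wedge\theta}_{E_1}
+\underbrace{\dot\Psi\,\omega_D+\ddot\Psi\,dt\wedge\theta}_{E_2}.
\end{equation}
By \eqref{sizes} and \eqref{orders},
\[
\omega'-\omega_\Ca=O'(z^{-1}),\qquad E_1=O'(z^{-\frac n2-2}),\qquad E_2=O'(z^{-n-2}).
\]
This proves the first estimate. Next, $nP(y)\dot y=1$ by \eqref{ansatz}, so Lemma \ref{family} and \eqref{vol} give the exact identity
\[
(\omega')^n=n\dot y\,\omega_y^{n-1}\wedge dt\wedge\theta=\omega_\Ca^n .
\]
Moreover $(\omega')^{n-1}\wedge E_1=0$, since it is a top form whose terms all have odd degree along $D$. Every other term of $\omega_\phi^n$ contains a factor $E_2=O'(z^{-n-2})$ or $E_1^2=O'(z^{-n-4})$.
\end{proof}

\subsection{The background metric}
By Lemma \ref{close} and the polynomial bounds on $d\phi$, the forms $d^c\phi-d^c_\Ca\phi$ and $\beta+dd^c\phi-\omega_\phi$ are negligible. In particular $\beta+dd^c\phi>0$ on $\{t\geqslant T\}$ for some $T$. Take $a>\max_{\{t=T\}}\phi$ and a smooth convex function $\chi$ that is constant on $(-\infty,a]$ and is the identity on $[a+1,\infty)$. Extend $\chi(\phi)$ over $X_T$ by that constant, and set
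\[
\omega_0=\beta+dd^c\chi(\phi),\qquad\mu=i^{n^2}\Omega\wedge\overline\Omega,\qquad f=\log(\mu/\omega_0^n).
\]
The form $\omega_0\in\kk$ is K\"ahler. Indeed it equals $\beta$ on $X_T$, and elsewhere
\[
\omega_0=(1-\chi')\beta+\chi'\,(\beta+dd^c\phi)+\chi''\,d\phi\wedge d^c\phi,\qquad0\leqslant\chi'\leqslant1,\quad\chi''\geqslant0 .
\]
Since $\phi\to\infty$, we have $\chi(\phi)=\phi$ outside a compact set. Proposition \ref{key} and Lemma \ref{close} therefore give
\begin{equation}\label{background}
\omega_0-\omega_\Ca=O'(z^{-1}),\qquad f=O'(z^{-n-2}).
\end{equation}

\section{The integral condition}\label{integral}

\begin{proposition}\label{balance}
There is a value of $c$ for which $\int_X(e^f-1)\omega_0^n=0$.
\end{proposition}

\begin{proof}
The integral converges absolutely by \eqref{vol}, since $f=O(t^{-1-2/n})$. Put $V=2\pi\int_D\omega_D^{n-1}$. As $\mu-\omega_\Ca^n$ is negligible, there is a constant $v_0$, independent of $c$, with
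\[
\int_{X_R}\mu=VR+v_0+o(1)\qquad(R\to\infty).
\]
For large $R$, Stokes' theorem gives
\[
\int_{X_R}(\omega_0^n-\beta^n)=\int_{\{t=R\}}d^c\phi\wedge\sum_{j=0}^{n-1}\omega_0^j\wedge\beta^{n-1-j}.
\]
Measure forms on $\{t=R\}\cong Y$ in a fixed metric on $Y$. By \eqref{orders} and \eqref{split}, the restrictions of $d^c\phi$, $\omega_0$ and $\beta$ equal $y\theta+d_D^c\Psi$, $\omega_y$ and $b$ up to $O(z^{-n-1})$. Each of the $n$ factors in the integrand is $O(z)$, so these errors contribute $O(z^{-2})$. The term $d_D^c\Psi$ contributes a $(2n-1)$-form on $D$, which is zero. Up to $o(1)$, the boundary integral is thus
\[
2\pi\int_Dy\sum_{j=0}^{n-1}(b+y\omega_D)^j\wedge b^{n-1-j}
=2\pi\int_Dn\int_0^y(b+s\omega_D)^{n-1}ds=VQ(y)=V(R+c).
\]
The first equality holds because, as polynomials in two commuting variables $b$ and $\omega_D$, both integrands equal $((b+y\omega_D)^n-b^n)/\omega_D$. Hence
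\[
\int_X(e^f-1)\omega_0^n=\lim_{R\to\infty}\int_{X_R}(\mu-\omega_0^n)=v_0-\int_M\beta^n-Vc,
\]
and we take $c=(v_0-\int_M\beta^n)/V$.
\end{proof}

\section{Existence and the rate of convergence}\label{existence}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $c$ as in Proposition \ref{balance}.

\smallskip\noindent\textbf{Step 1: the hypotheses of Theorem \ref{TYH}.}
By \eqref{background}, the metric $g_0$ of $\omega_0$ satisfies $g_0-g_\Ca=O'(z^{-1})$. So it is complete, $r\asymp\rho\asymp z^{(n+1)/2}$, and by \eqref{limit} its curvature is bounded with all derivatives. The same holds for $f$. Moreover $f=O(r^{-2-\frac2{n+1}})$ and $\Ric(\omega_0)=dd^cf=O(z^{-n-3})$, which gives (b).

Let $\nu=\frac{2n}{n+1}$, so that $t\asymp r^\nu$. By \eqref{metric}, the level sets of $t$ are connected of diameter $O(\sqrt z)=o(r)$. For $p$ far out, $B(p,\frac12r(p))$ therefore contains $\{t_p\leqslant t\leqslant(1+\delta)t_p\}$ for a fixed $\delta>0$. Now (a) follows from \eqref{vol}.

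For (c) we show that $r$ increases strictly along the flow lines of $\pp_\rho$ far out. Large annuli are then regions between two continuous graphs over $Y$, hence connected. Let $\gamma$ be a unit speed minimizing geodesic from $p$ to $o$, and let $L=z_p=o(r(p))$. By \eqref{metric} and \eqref{background}, the $g_0$-Hessian of $\rho$ is $O(z^{-3/2})$, so $(\rho\circ\gamma)'$ varies by $O(L^{-1/2})$ on $[0,L]$. Comparing $\gamma$ with a radial path followed by a path in a level set gives
\[
L\leqslant(1+o(1))\,|\rho(\gamma(L))-\rho(p)|+O(\sqrt L).
\]
Hence $\gamma'(0)=\pm\pp_\rho+o(1)$ as $p\to\infty$. The same applies at each point of $\gamma$ until it enters a fixed compact set, so the sign is constant and must be negative. The first variation formula gives the claim.

\smallskip\noindent\textbf{Step 2: the metric.}
Theorem \ref{TYH} gives a bounded function $u$ such that $\omega=\omega_0+dd^cu\in\kk$ satisfies $\omega^n=\mu$ and $|\omega|_{\omega_0}\leqslant C$. At a minimum point of $\chi(\phi)+u$ we have $\omega\geqslant\beta>0$. As $\omega$ is nowhere degenerate, it is positive everywhere. It is Ricci-flat, and since $f$ is bounded it is uniformly equivalent to $\omega_0$, hence complete.

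\smallskip\noindent\textbf{Step 3: the rate.}
Work in the holomorphic chart $B\to X$ at a far point $p$, and put $\hat\omega_0=\omega_0/z_p$ and $\hat\omega=\omega/z_p$. All bounds below are uniform in $p$. By \eqref{limit} and \eqref{background}, $\hat\omega_0$ is bounded in $C^\infty(B)$, and both $\hat\omega_0$ and $\hat\omega$ are uniformly equivalent to the Euclidean metric.

We use the standard interior estimate of Calabi and Evans--Krylov: a Ricci-flat K\"ahler metric on a ball that lies between $C^{-1}$ and $C$ times the Euclidean metric has $C^k$ bounds on each smaller ball, depending only on $C$, $k$, $n$ and the radii. (It is the stationary case of \cite{SW}.) Thus $\hat\omega$ is bounded in $C^\infty(\frac12B)$. The Monge--Amp\`ere equation can be written as
\[
dd^cu\wedge\sum_{j=0}^{n-1}\hat\omega^j\wedge\hat\omega_0^{n-1-j}=z_p(e^f-1)\,\hat\omega_0^n .
\]
This is a uniformly elliptic linear equation for $u$, whose coefficients and right-hand side are bounded in $C^\infty(\frac12B)$. Since $u$ is bounded, the Schauder estimates bound it in $C^\infty(\frac14B)$. Hence $u=O'(1)$ and $dd^cu=O'(z^{-1})$. With \eqref{background} we obtain
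\[
|\nabla^k(\Phi^*\omega-\omega_\Ca)|=O(z^{-1-k/2})\qquad\text{for all }k\geqslant0 .
\]
The other estimates in Definition \ref{wac} follow from Lemma \ref{close}, because $t=z^n$.
\end{proof}

\section{Uniqueness}\label{uniqueness}

We write $\tilde\omega-\omega=dd^cl$ with $l$ of polynomial growth. Widman's hole-filling argument \cite{Widman} then shows that $l$ is constant.

\begin{lemma}\label{ddbar}
If $\tau$ is a smooth exact real $(1,1)$-form on $X$ with $|\tau|_\omega$ bounded, then $\tau=dd^cl$ for a smooth function $l=O(t^2)$.
\end{lemma}

\begin{proof}
Write $\tau=d\sigma$ with $\sigma$ real. After subtracting an exact form we may assume that $\sigma(\pp_t)=0$ for large $t$, and then $\pp_t\sigma=\iota_{\pp_t}\tau$. By \eqref{metric}, this form is bounded in a product metric $dt^2+g_Y$, so $\sigma=O(t)$ in that metric. In the charts of $M$, the $\bp$-closed form $\sigma^{0,1}$ therefore has coefficients $O(|\log|w||)$ in the coframe $d\bar x_j$, $d\bar w/\bar w$. The coefficients of $\bp t$ in this coframe are bounded. So $\sigma^{0,1}$ and $\bp t\wedge\sigma^{0,1}$ are $O(|\log|w||/|w|)$ with respect to $\beta$, hence integrable near $D$. Multiplying $\sigma^{0,1}$ by a fixed cutoff function of $t-R$ and letting $R\to\infty$ shows that $\bp\sigma^{0,1}=0$ as a current on $M$.

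Since $H^1(M,\cO_M)=0$, we have $\sigma^{0,1}=\bp v$ for a distribution $v$, which is smooth on $X$. Let $G$ be the Green function of $\bp^*\bp$ on $(M,\beta)$. Up to a constant, $v(p)=\int_M\langle\sigma^{0,1},\bp G(p,\cdot)\rangle$. Using the standard bound $|\nabla G|\leqslant C\operatorname{dist}^{1-2n}$ and integrating first in $x$, we get for $p$ near $D$
\[
|v(p)|\leqslant C+C\int_{|w|<1/2}\frac{|\log|w||}{|w|\,|w-w_p|}\,dA(w)\leqslant C(\log|w_p|)^2 .
\]
Take $l=2\operatorname{Im}v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
The hypotheses make $\tilde\omega$ and $\omega$ uniformly equivalent. By Lemma \ref{ddbar}, $\tilde\omega=\omega+dd^cl$ with $l=O(t^2)$. The closed form $\Theta=\sum_{k=0}^{n-1}\omega^k\wedge\tilde\omega^{n-1-k}$ is comparable to $\omega^{n-1}$, and $dd^cl\wedge\Theta=0$. Multiply this equation by $\varphi^2(l-m)$, where $m\in\RR$ and $\varphi$ is Lipschitz with compact support. Integration by parts and Cauchy--Schwarz give
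\[
\int_X\varphi^2|dl|^2\,\omega^n\leqslant C\int_X(l-m)^2|d\varphi|^2\,\omega^n .
\]

For large $j$, identify $A_j=\{j^2\leqslant t\leqslant(j+1)^2\}$ with $[0,1]\times Y$ using $s=\sqrt t-j$, and put $z_j=j^{2/n}$. By \eqref{vol} and \eqref{metric}, on $A_j$ the metric $g$ of $\omega$ satisfies
\begin{equation}\label{shell}
g\leqslant Cz_j(ds^2+g_Y),\qquad|ds|_g^2\leqslant C/z_j,\qquad\omega^n\asymp j\,ds\,d\mathrm{vol}_Y .
\end{equation}
Take $\varphi=1$ on $X_{j^2}$, $\varphi=1-s$ on $A_j$, and $\varphi=0$ elsewhere. Then
\[
\mathcal E_j:=\int_{X_{j^2}}|dl|^2\,\omega^n\leqslant\frac C{z_j}\int_{A_j}(l-m)^2\,\omega^n .
\]
The choice $m=0$ gives $\mathcal E_j\leqslant Cj^9$. Now let $m$ be the mean of $l$ on the fixed connected manifold $[0,1]\times Y$. The Poincar\'e inequality there and \eqref{shell} give $\mathcal E_j\leqslant C(\mathcal E_{j+1}-\mathcal E_j)$. So $\mathcal E_j$ grows exponentially unless it vanishes for all $j$. Hence $l$ is constant and $\tilde\omega=\omega$.

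Finally, suppose that $\tilde\omega$ is Ricci-flat and $|\tilde\omega-\omega|_\omega\to0$. Then $\log(\tilde\omega^n/\omega^n)$ is pluriharmonic and tends to $0$. It vanishes by the maximum principle, and the first statement applies.
\end{proof}

\section{Discussion and questions}\label{discussion}

\subsection{Sharpness of the rate}
As noted in \cite[Section 8.1]{Chen}, the convergence is not exponential when $\kk$ is not in the image of $H^2_c(X)$. In fact the rate $1$ cannot then be improved. By the exact sequence $H^2_c(X)\to H^2(X)\to H^2(Y)$, there is a $2$-cycle $\Sigma$ in $Y$ with $\kk\cdot\Sigma\neq0$. Since $\omega_\Ca$ is exact, the integral of $\omega-\omega_\Ca$ over $\{t\}\times\Sigma$ equals $\kk\cdot\Sigma$. This cycle has area $O(z)$, so the maximum of $|\omega-\omega_\Ca|$ on each far level set is at least $C^{-1}z^{-1}$.

\subsection{Uniqueness without a comparison}
The bound $\tilde\omega\leqslant C\omega$ is used in both steps of Section \ref{uniqueness}. We do not know whether it can be removed.

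\begin{question}
Is $\omega$ the only complete K\"ahler metric in $\kk$ with volume form $\mu$?
\end{question}

\end{document}
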